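\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F_3}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tri}{\operatorname{tri}}

\title{The Montesinos--Nakanishi 3-move conjecture for links up to 23 crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Montesinos--Nakanishi conjecture, that $3$-moves trivialize every link, was disproved by D{\c a}bkowski and Przytycki in 2002. A recent computer enumeration showed that up to 20 crossings the Chen link is the only counterexample, modulo $3$-moves and trivial components. We prove, without a computer, that this remains true up to 23 crossings, and that 23 is the exact bound: the 2-parallel of the Borromean rings, with 24 crossings, lies in a different class. The latter fact answers a question of Przytycki. It is detected by a $3$-move invariant obtained from the derivative of the Jones polynomial at a sixth root of unity.
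\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $3$-move inserts three half-twists into two parallel arcs of a link diagram, or removes them. In 1981 Nakanishi asked whether such moves can turn any link into a trivial one, and the affirmative statement became the Montesinos--Nakanishi conjecture. It was confirmed for $3$-algebraic links by Przytycki and Tsukamoto \cite{PT}, for $(4,5)$-algebraic links by Tsukamoto (see \cite{P2}), and for all but one class of closed $5$-braids by Chen \cite{Che}. The remaining class contains the closure of $\gamma=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$. This closure is $3$-move equivalent to the \emph{Chen link} $C$, the closure of the 20-crossing braid $(\sigma_2\sigma_1^{-1}\sigma_2\sigma_3\sigma_4^{-1})^4$; see \cite{Che,P3}. D{\c a}bkowski and Przytycki \cite{DP} used Burnside groups to show that neither $C$ nor the $2$-parallel $L_{2BR}$ of the Borromean rings can be trivialized.

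The strongest classification by crossing number so far is due to Bakshi, Burton, Guo, Ibarra, Montoya-Vega, Mukherjee and Przytycki \cite{BBG}. By a computer enumeration of Conway polyhedra, they showed that the conjecture holds up to 19 crossings, and that a link with 20 crossings reduces either to a trivial link or to $C$ with trivial components. We determine the exact range in which this alternative holds.

\begin{theorem}[Main Theorem]\label{main}\
\begin{enumerate}
\item Every link with at most 23 crossings is $3$-move equivalent to a trivial link, or to the split union of the Chen link and $k\geq0$ trivial components.
\item The bound 23 is optimal. The link $L_{2BR}$, which has a diagram with 24 crossings, is not $3$-move equivalent to any of these links.
\item Two links with at most 23 crossings are $3$-move equivalent if and only if they have the same number of Fox $3$-colorings and the same invariant $\mu$ of Definition \ref{mudef}. Both are determined by the Jones polynomial.
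\end{enumerate}
\end{theorem}

Przytycki \cite{P2,P3} asked whether $L_{2BR}$ is $3$-move equivalent to the Chen link with one trivial component, noting that both links have third Burnside groups of order $3^{21}$. Part (2) answers this in the negative.

Our proof is independent of the computations in \cite{BBG}. The tools are the Lagrangian tangles of Dymara, Januszkiewicz and Przytycki (see \cite{P2}), Assion's presentation of the symplectic groups over $\F$, Euler's formula, and Habiro's formula for the Borromean rings. We show that gluing two rational tangles with at most eight ends creates essentially one new tangle, and that a diagram with at most 23 crossings has room for this to happen only once.

\section{Method}

Tangles are unoriented and may have closed components. They lie in a ball and are drawn in a disk. \emph{Equivalence}, written $\sim$, always means equivalence under $3$-moves and isotopy. To \emph{braid} some consecutive ends is to attach a braid to them. A tangle has \emph{type} $(p,q)$ when its ends are divided into two \emph{sides}, consisting of $p$ and $q$ consecutive ends.

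\begin{definition}
A tangle is \emph{rational} if it is obtained by braiding the ends of a crossingless tangle without closed components. It is \emph{standard} if it is equivalent to the split union of a rational tangle and any number of trivial components.
\end{definition}

Thus a standard tangle without ends is a link equivalent to a trivial link.

\subsection{Lagrangians of tangles}
Number the ends cyclically by $1,\dots,2k$. Let $V$ be the space of vectors $(c_i)\in\F^{2k}$ with $\sum(-1)^ic_i=0$, modulo the constant vectors. Let $x_i\in V$ have entries $1$ at the ends $i,i+1$ and $0$ elsewhere. The vectors $x_1,\dots,x_{2k-2}$ form a basis. A symplectic form is given on this basis by $\langle x_i,x_{i+1}\rangle=1$ and $\langle x_i,x_j\rangle=0$ for $|i-j|>1$.

The Fox $3$-colorings of a tangle $T$ restrict to a Lagrangian subspace $\Lambda(T)\subset V$ \cite[Theorem 2.2]{P2}. This subspace is unchanged by $3$-moves and by adding trivial components. Attaching $\sigma_i$ acts on it by the transvection $v\mapsto v+\langle x_i,v\rangle x_i$. For $k=2,3,4$ there are $4,40,1120$ Lagrangians. We use the following known facts; see also \cite{Waj} and \cite[Section 1]{BH}.

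\begin{theorem}[\cite{Ass,Cox}]\label{assion}
For $n=3,5,7$, this action defines a surjection $B_n\to\Sp_{n-1}(\F)$. Its kernel is normally generated by $\sigma_1^3$ and, if $n\geq5$, by $\gamma$. The image of $B_4$ in its action on the $3$-colorings of four points has order $648$.
\end{theorem}

\begin{lemma}\label{lagr}
For $k\leq4$, the map $\Lambda$ is a bijection from the equivalence classes of rational tangles with $2k$ ends to the Lagrangians of $V$.
\end{lemma}

\begin{proof}
We may assume $k\geq2$. Let $T_0$ be the crossingless tangle joining the ends $2i-1$ and $2i$ for each $i$. Braids act on tangles through the mapping class group of the sphere with $2k$ marked points. The symmetries of $T_0$ permute its ends transitively, so every rational tangle is $\beta T_0$ with $\beta\in B_{2k-1}$.

The braid $\gamma$ is the squared twist about five of the marked points. On the sphere it is trivial if $k=3$. If $k=4$ it equals $(\sigma_6\sigma_7)^6$, which is trivial modulo cubes by the case $n=3$ of Theorem \ref{assion}. Hence $\Sp(V)$ acts transitively on the equivalence classes. It also acts transitively on Lagrangians, so it suffices to show that the stabilizer of $\Lambda_0=\Lambda(T_0)$ is generated by braids fixing $T_0$.

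The space $\Lambda_0$ has the basis $x_1,x_3,\dots,x_{2k-3}$. The following braids fix $T_0$:
\begin{itemize}
\item $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ for $i\leq k-2$, which interchanges two consecutive basis vectors up to sign;
\item $(\sigma_{2k-3}\sigma_{2k-2})^3$, which negates the last basis vector and fixes the others;
\item $(\sigma_1\sigma_2)^3$ for $k\geq3$, which sends $x_1$ to $-x_1$ and $x_3$ to $x_3-x_1$, and fixes any other basis vector.
\end{itemize}
They generate $\mathrm{GL}(\Lambda_0)$. The braid $\sigma_1$ also fixes $T_0$, and its conjugates under this group give the transvections along all vectors of $\Lambda_0$. These generate the pointwise stabilizer of $\Lambda_0$, because squares span $\mathrm{Sym}^2\Lambda_0$.
\end{proof}

Write $a_1a_2a_3a_4$ for the line spanned by $\sum_{i\leq4}a_ix_i$. The crossing $\sigma_i^{\pm1}$ adds $\pm(a_{i+1}-a_{i-1})$ to $a_i$, where $a_0=a_5=0$. So if the two neighbors of $a_i$ differ, one crossing changes $a_i$ to either of its other values. This gives Table \ref{lines}, which lists all 40 lines. Each line in a row $m>0$ is obtained by one crossing from a line in the previous row.

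\begin{table}[ht]
\begin{tabular}{c|l|c}
$m$&lines&number\\ \hline
0&$1000,\quad0100,\quad0010,\quad0001$&4\\
1&${*}{*}00,\quad0{*}{*}0,\quad00{*}{*}$&6\\
2&${*}{*}{*}0,\quad0{*}{*}{*}$&8\\
3&${*}{*}{*}{*},\quad10\bar10,\quad010\bar1$&10\\
4&$10\bar1{*},\quad{*}10\bar1$&4\\
5&$100{*},\quad101{*},\quad{*}101$&6\\
6&$1010,\quad0101$&2
\end{tabular}
\medskip
\caption{Lines reached with $m$ crossings. Here $\bar1=-1$ and each $*$ is $\pm1$.}\label{lines}
\end{table}

The twelve lines of $\operatorname{span}(x_1,x_2,x_3)$ other than $1010$ are reached from $x_1,x_2,x_3$ with at most three crossings, using only $\sigma_1,\sigma_2,\sigma_3$.

\subsection{Cutting and gluing standard tangles}
Let $T$ be a standard tangle with at most eight ends. We say that $T$ has a \emph{cup} on one of its sides if, after braiding that side, it is equivalent to a smaller standard tangle together with a crossingless arc joining two neighboring ends of that side. Rational tangles with such an arc at the ends $i,i+1$ realize all Lagrangians containing $x_i$. So by Lemma \ref{lagr}, $T$ has a cup as soon as some braid on the side moves a vector of $\Lambda(T)$ to an $x_i$ supported on that side.

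For type $(4,4)$, put $W=\operatorname{span}(x_1,x_2,x_3)$ and $W'=\operatorname{span}(x_5,x_6,x_7)$. Both have radical spanned by $w=x_1+x_3$.

\begin{lemma}\label{split}
Let $T$ be standard of type $(p,q)$, with $p\geq q$ and $p+q\leq8$. Then one of the following holds.
\begin{enumerate}
\item $T$ has a cup on the side with $p$ ends.
\item $p=q$, and $T$ is equivalent to a braid with trivial components.
\item $p=q=4$, $w\in\Lambda(T)$, and $\Lambda(T)/w$ is the graph of an isomorphism $W/w\to W'/w$.
\end{enumerate}
In case (3) we call $T$ \emph{exceptional}. There are 24 exceptional Lagrangians, and the group $B_3/(\sigma_1^3)=\Sp_2(\F)$, acting on either side, permutes them simply transitively.
\end{lemma}

\begin{proof}
If $p\geq5$, then $\Lambda(T)$ meets $\operatorname{span}(x_1,\dots,x_4)$ nontrivially by dimension, and Table \ref{lines} gives a cup. For type $(4,2)$, every Lagrangian contains a line of $w^\perp=\operatorname{span}(x_1,x_2,x_3)$ other than $1010$, which again gives a cup. For type $(3,3)$, either $\Lambda(T)$ meets $\operatorname{span}(x_1,x_2)$ nontrivially, or it is a graph and is realized by a $3$-braid. The cases $p+q\leq4$ are clear, since the four Lagrangians for $k=2$ are realized by the tangles with at most one crossing.

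For type $(4,4)$ we count. Braids realize $648$ Lagrangians, all meeting $W$ trivially. There are $12(40-4)=432$ Lagrangians that contain a line of $W$ but do not contain $w$, and these give cups. The remaining $40$ contain $w$ and correspond to the Lagrangians of $W/w\oplus W'/w$. Of these, $16$ meet $W/w$ nontrivially and give cups. The other $24$ are the graphs of the form-reversing isomorphisms.
\end{proof}

The next lemma is close in spirit to the results on algebraic tangles mentioned in the introduction. It locates the one place where the induction behind such results breaks down for eight ends.

\begin{lemma}\label{glue}
Let $S$ and $T$ be standard tangles of types $(a,j)$ and $(j,b)$, and glue them along their sides with $j$ ends. Suppose that $S$, $T$ and $S\cup T$ each have at most eight ends. Then $S\cup T$ is standard, unless both $S$ and $T$ are exceptional.
\end{lemma}

\begin{proof}
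We induct on the total number of ends of $S$ and $T$. If one of them has a cup on its free side, remove the cup and apply induction. If one of them is a braid with trivial components, the claim is clear.

Otherwise, by Lemma \ref{split}, a non-exceptional one, say $S$, has a cup on its glued side. So $S$ consists of a braid, an arc and a smaller standard tangle $S'$. If $S$ has more than two ends, attach to $T$ first the braid, then the arc, and then $S'$. The last two steps are smaller non-exceptional gluings. If $S$ has two ends, then Lemma \ref{split} and our assumptions on $T$ force $b=0$, and $S\cup T$ is equivalent to a trivial link.
\end{proof}

Call a diagram of type $(q,q+2)$ \emph{reduced} if its number of crossings cannot be lowered by equivalence and braiding of the side with $q$ ends. Number the other ends $1,\dots,q+2$. The diagram has a \emph{crossing at position $i$} if it is obtained by attaching $\sigma_i^{\pm1}$ to a diagram with one crossing fewer.

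\begin{lemma}\label{short}\
\begin{enumerate}
\item A standard tangle with $0,2,4,6$ ends is equivalent to a diagram with at most $0,0,1,4$ crossings, respectively.
\item A reduced standard diagram has at most three crossings if it has type $(2,4)$, and at most six if it has type $(3,5)$.
\item Let $T$ be a reduced standard diagram of type $(3,5)$ with six crossings. Then:
\begin{enumerate}
\item $T$ has no crossing at position $2$ or $3$;
\item switching a crossing at position $1$ or $4$ gives a diagram that is not reduced;
\item switching all crossings gives a tangle equivalent to $T$, up to braiding of the three ends.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We have already seen (1) for at most four ends. Let $T$ be standard of type $(q,q+2)$ with $q=2$ or $3$. It has a cup on the larger side. If it has no cup on the smaller side, then removing the cup leaves a braid. In that case $\Lambda(T)$ meets $\operatorname{span}(x_1,\dots,x_{q+1})$ in a single line. This line and the number of trivial components determine $T$ up to equivalence and braiding of the $q$ ends. Table \ref{lines} then gives a diagram with at most three crossings if $q=2$, and at most six if $q=3$.

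If $q=2$ and there is a cup on the smaller side, one crossing suffices. This proves (2) for type $(2,4)$. It also proves (1) for six ends, since braiding two ends costs at most one crossing. If $q=3$ and there is a cup on the smaller side, four crossings now suffice. This completes (2).

In (3) the line of $T$ must be $1010$ or $0101$. If $T$ has a crossing at position $i$ and $\sigma_i$ fixes the line, then deleting that crossing does not change the line, so $T$ is not reduced. Since $\sigma_2$ and $\sigma_3$ fix both lines, (a) follows. In (b) the crossing therefore moves the line. Switching it applies $\sigma_i^{\pm2}$ and produces a line $101{*}$ or ${*}101$, for which five crossings suffice. Finally, switching all crossings replaces every $\sigma_i$ by its inverse. This changes the line by $(a_1,a_2,a_3,a_4)\mapsto(a_1,-a_2,a_3,-a_4)$, which fixes $1010$ and $0101$. This proves (c).
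\end{proof}

\subsection{The ring tangle}
Either dashed line in Figure \ref{ringfig} cuts the figure into two parts with six crossings, which we call \emph{lenses}. A lens is obtained from three parallel strands and an arc at the ends $4,5$ by attaching $\sigma_3,\sigma_2,\sigma_1,\sigma_2,\sigma_3,\sigma_4$ in this order, with arbitrary signs. Its ends $1,\dots,4$ are those on the dashed line. In particular every lens is rational. With suitable signs, the line of the arc moves as follows:
\[
0001\to00\bar11\to01\bar11\to11\bar11\to10\bar11\to1011\to1010.
\]
The resulting lens is exceptional. Let $R$ be the tangle obtained by gluing it to its reflection along the vertical dashed line.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw[thick] (0,0) circle (1.2);
\foreach \s in {-0.45,0.45}{\draw[thick] (-1.7,\s)--(1.7,\s);\draw[thick] (\s,-1.7)--(\s,1.7);}
\draw[dashed] (0,-2.1)--(0,2.1);\draw[dashed] (-2.1,0)--(2.1,0);
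\node at (-0.45,1.95) {$1$};\node at (-1.95,0.45) {$2$};
\node at (-1.95,-0.45) {$3$};\node at (-0.45,-1.95) {$4$};
\node at (0.45,-1.95) {$5$};\node at (1.95,-0.45) {$6$};
\node at (1.95,0.45) {$7$};\node at (0.45,1.95) {$8$};
\end{tikzpicture}
\caption{The configuration supporting the ring tangle $R$.}\label{ringfig}
\end{figure}

\begin{lemma}\label{ring}\
\begin{enumerate}
\item A gluing of two exceptional tangles along one side is equivalent, after braiding its ends, to $R$ with trivial components.
\item The split union of $R$ with any number of trivial components is not standard.
\item Let $A$ be a rational tangle in the ball complementary to $R$. If $\Lambda(A)\neq\Lambda(R)$, then the link $R\cup A$ is equivalent to a trivial link.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that both tangles are rational. By Lemma \ref{split}, the second is equivalent to the right half of $R$ with a braid on its glued side. Move this braid to the first tangle. The first tangle is then equivalent to the left half of $R$ with a braid $\beta\in B_3/(\sigma_1^3)$ on its free side. So the gluing is equivalent to $\beta R$.

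Composing graphs shows that $\Lambda(R)$ is an exceptional Lagrangian. The 24 tangles $\beta R$ therefore have distinct Lagrangians. Hence a gluing of two exceptional rational tangles is determined up to equivalence by its Lagrangian.

(2) In the usual spherical diagram of the Borromean rings, each component has one crossing of the other two on either side. So the curve running between two parallel components of $L_{2BR}$ cuts it into two tangles supported by Figure \ref{ringfig}. Each is either standard or equivalent to $R$ with braided ends. If $R$ became standard after adding trivial components, then by Lemma \ref{glue} so would $L_{2BR}$. This contradicts Lemma \ref{muinv} and Proposition \ref{values}, whose proofs are independent of this section and the next.

(3) Suppose that $R\cup A$ is not equivalent to a trivial link. Then $A$ is exceptional for the vertical splitting. Otherwise we could attach the two halves of $R$ to $A$ one at a time and apply Lemma \ref{glue}. Thus $w\in\Lambda(A)$. The horizontal splitting shows in the same way that $w'=x_3+x_5$ lies in $\Lambda(A)$. By (2), both halves of $R$ in that splitting are exceptional, so $w'\in\Lambda(R)$ too.

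For each $3$-braid $\beta_1$ on the left side there is a $3$-braid $\beta_2$ on the right side such that $\beta=\beta_1\beta_2$ preserves $\Lambda(R)$. By the proof of (1), $\beta R\sim R$. Applying the mapping class $\beta$ to both balls gives $R\cup A=\beta R\cup\beta A\sim R\cup\beta A$. Hence $\beta^{-1}w'\in\Lambda(A)$. These vectors represent all nonzero classes of $\Lambda(R)/w$, so $\Lambda(A)=\Lambda(R)$.
\end{proof}

Let $\Theta=R\cup A_0$, where $A_0$ is rational and $\Lambda(A_0)=\Lambda(R)$. By Lemma \ref{lagr}, this link is well defined up to equivalence. We will see that $\Theta\sim C$.

\begin{definition}
A tangle $T$ with at most eight ends is \emph{tame} if, for every standard tangle $A$ in the complementary ball, the link $T\cup A$ is equivalent to a trivial link or to $\Theta$ with $k\geq0$ trivial components.
\end{definition}

Tameness is preserved by equivalence, by braiding, and by adding trivial components. Lemmas \ref{glue} and \ref{ring} give the following.

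\begin{corollary}\label{two}
Standard tangles with at most eight ends are tame. So is every gluing $S\cup T$ as in Lemma \ref{glue}, including the exceptional one.
\end{corollary}

\section{Reduction process}

Most of this section is devoted to the following statement.

\begin{proposition}\label{tangles}
A tangle diagram with at most eight ends is standard if it has at most 11 crossings, and tame if it has at most 17 crossings.
\end{proposition}

Suppose that this fails. Let $B$ be a counterexample with the least number $N\leq17$ of crossings and, subject to this, the fewest ends. Discard its crossingless circles. Clearly $N\geq2$.

\subsection{Cuts of a minimal counterexample}

\begin{lemma}\label{cut}
Suppose that an arc cuts $B$ into two tangles, each with at most eight ends and at least one crossing. Then $N\leq11$, and one of the two is exceptional, with four ends on the arc and four on the boundary.
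\end{lemma}

\begin{proof}
Call the tangles $B_1$ and $B_2$, where $B_1$ has at most eight crossings. By minimality $B_1$ is standard and $B_2$ is tame. Moreover $B_2$ is standard if it has at most 11 crossings.

Suppose that $B_1$ is not exceptional. By Lemma \ref{glue}, $A\cup B_1$ is standard for every standard $A$ outside $B$, so $B$ is tame. If $N\leq11$, the same lemma shows that $B$ is standard. This is a contradiction, so $B_1$ is exceptional.

Suppose that $N\geq12$. Then all diagrams with at most eight ends and at most 11 crossings are standard. The gluing of $B_1$ to its reflection is not standard by Lemma \ref{ring}, so $B_1$ has at least six crossings. Hence $B_2$ has at most 11 and is standard. Then $B$ is tame by Corollary \ref{two}, a contradiction.
\end{proof}

\begin{lemma}\label{eight}
The diagram $B$ is connected and has eight ends, which lead to eight distinct crossings. A subtangle with $0,2,4,6$ ends that contains at most two of these eight crossings has at most $0,0,1,4$ crossings, respectively.
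\end{lemma}

\begin{proof}
Suppose that $B$ has a crossingless arc. By Lemma \ref{cut} all crossings lie on one side of it. By Lemma \ref{glue} that side is a counterexample with fewer ends. So every end leads to a crossing.

If $B$ has two, four or six ends, cut off one end and its crossing by an arc meeting $B$ in three points. If $B$ has no ends, cut off an outermost crossing by an arc meeting $B$ in four points. Both cuts contradict Lemma \ref{cut}, so there are eight ends.

Suppose that two ends lead to the same crossing $z$. The two arcs parallel to the path through $z$ joining these ends each meet $B$ in at most two points. They cut $B$ into $B'$, $z$ and $B''$. The tangles $B'$ and $B''$ have eight ends in total, while $B'\cup z$ and $z\cup B''$ have twelve in total. If the last two each have at most eight ends, one of the two arcs contradicts Lemma \ref{cut}. Otherwise one of them, say $B'\cup z$, has two ends. Then $B''$ has six ends of $B$, so it contains a crossing, and we again contradict Lemma \ref{cut}.

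A subtangle as in the statement has at most $N-6\leq11$ crossings, so it is standard. The bounds follow from Lemma \ref{short}(1) and minimality. In particular every connected component of the diagram has ends. Two components could be separated by an arc disjoint from $B$, contrary to Lemma \ref{cut}.
\end{proof}

\subsection{The dual graph}
Let $Q$ be the dual graph of $B$. It is a bipartite plane graph with $N$ bounded faces, each of length four. The boundary regions of $B$ form its \emph{boundary cycle}, of length eight. Write $d(F,F')$ for the distance along this cycle. The faces on the eight boundary edges are distinct, and we call them \emph{outer faces}. A \emph{crosscut} is a path that joins two distinct boundary vertices and is otherwise disjoint from the boundary cycle.

By Euler's formula, a cycle of length $2m$ with $v$ vertices inside it contains
\begin{equation}\label{euler}
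m-1+v\quad\text{faces.}
\end{equation}
In particular $Q$ has $N-3$ interior vertices.

\begin{lemma}\label{dual}\
\begin{enumerate}
\item $Q$ is simple and every $4$-cycle bounds a face. Hence interior vertices have degree at least three, and two vertices have at most two common neighbors.
\item $N\geq12$, and every crosscut from $F$ to $F'$ has length at least $d(F,F')+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A crosscut of length $l\leq d(F,F')$ cuts $B$ into two tangles with at most eight ends, both containing crossings. By Lemma \ref{cut} and parity, the bound in (2) holds for crosscuts of length at most three, and it holds for all crosscuts if $N\geq12$.

In particular there is no crosscut of length one, so a cycle of length at most four has at most two boundary edges. An outer face lies inside a cycle only if its boundary edge lies on the cycle. Thus Lemma \ref{eight} gives the first sentence of (1). An interior vertex of degree two, or three common neighbors of two vertices, would give a $4$-cycle with a vertex inside. This proves (1).

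Every boundary vertex has an interior neighbor, because the outer faces are distinct. No two have a common interior neighbor. So $N-3\geq8$. If equality holds, the interior vertices form an octagon, which must have a chord joining vertices three steps apart. This gives a crosscut of length three with $d=3$, which is impossible. Hence $N\geq12$.
\end{proof}

If $d(F,F')\leq3$, a crosscut from $F$ to $F'$ forms a cycle with the shorter boundary arc. We say that it \emph{encloses} the vertices inside this cycle.

\begin{lemma}\label{enclose}\
\begin{enumerate}
\item A crosscut of length four has $d=2$ and encloses at most one vertex.
\item A crosscut of length five with $d=1$ encloses at most two vertices.
\item A crosscut of length five with $d=3$ encloses at most three vertices. If it encloses three, it cuts off a reduced standard diagram of type $(3,5)$ with six crossings.
\end{enumerate}
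\end{lemma}

\begin{proof}
Part (2) follows from Lemma \ref{eight} and \eqref{euler}. In (1) and (3), the diagram cut off is reduced, because $B$ is minimal and braiding the ends of $B$ preserves tameness. By Lemma \ref{short}(2) and \eqref{euler}, it remains to show that this diagram is standard. For that it suffices to find six faces on the other side of the crosscut.

In (1) there are six outer faces on the other side. In (3) there are five. Consider their five edges opposite to the boundary. Each lies on only one outer face and has two interior endpoints. At most three of them lie on the crosscut, so one of them borders a sixth face.
\end{proof}

Let $F$ be a boundary vertex. Call its interior neighbors the \emph{plain vertices} of $F$. Two consecutive plain vertices $a,a'$ of $F$ lie on a face $Faga'$, which we call a \emph{corner face}. We call $g$ a \emph{corner vertex} of $F$. It is an interior vertex by Lemma \ref{dual}(2).

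All plain and corner vertices are distinct. We have seen this for plain vertices. If $g$ were a plain vertex of $F'$, then $d(F,F')=1$, and both $FagF'$ and $Fa'gF'$ would bound the outer face on $FF'$. If $g$ occurred twice as a corner vertex of $F$, then $F$ and $g$ would have three common neighbors. If $g$ were also a corner vertex of $F'\neq F$, then $d(F,F')=2$, and a suitable crosscut of length four through $g$ would enclose a plain vertex of $F$ and one of $F'$.

So the plain and corner vertices form a cycle $P$ of length $8+2c$, where $c$ is the number of corner vertices. The outer faces and corner faces fill the annulus outside $P$. Call the vertices inside $P$ \emph{deep}, and let $e$ be their number. Then
\begin{equation}\label{deep}
e=N-11-2c\leq6-2c.
\end{equation}
By \eqref{euler} there are $3+c+e$ faces inside $P$. Counting their sides, we find
\begin{equation}\label{edges}
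2+c+2e\quad\text{edges inside }P.
\end{equation}
For vertices $p,p'$ of $P$, let $d(p,p')$ be the distance between the boundary vertices to which they belong.

A path inside $P$ between vertices belonging to different boundary vertices extends to a crosscut. At a plain endpoint we add one edge. At a corner endpoint we add two edges of the corner face. When $d\leq3$ we choose these two edges so that the corner face is cut off.

\begin{lemma}\label{local}\
\begin{enumerate}
\item Every chord of $P$ joins two corner vertices.
\item Let a deep vertex $u$ be adjacent to a plain vertex $f$ and to another vertex $p$ of $P$. Then one of the following holds.
\begin{enumerate}
\item $p$ and $f$ are two steps apart on $P$, with a plain vertex between them.
\item $p$ is a corner vertex, $P$ contains a path $p,p_1,p_2,p_3,f$ with all $p_i$ plain, and $u$ is adjacent to $p_2$. We then call $u$ a \emph{lens vertex} at $p$.
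\end{enumerate}
\item Let $f,u,u',f'$ be a path with $f,f'$ plain, $u,u'$ deep, and $d(f,f')=3$. Then $f$ and $f'$ are three steps apart on $P$, and the resulting hexagon has no vertex inside.
\item There is at most one lens vertex at each corner vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge between plain vertices extends to a crosscut of length three. So it lies on an outer face and is an edge of $P$. Now consider a chord from a corner vertex $g$ of $F$ to a plain vertex $f$. If $f$ belongs to $F$, then $F$ and $g$ have three common neighbors. Otherwise the chord extends to a crosscut of length four. This encloses a plain vertex of $F$ and one of the next boundary vertex, contrary to Lemma \ref{enclose}(1).

(2) Suppose that $p$ is plain. If $p$ and $f$ belonged to the same $F$, then $Fpuf$ would bound a face and $u$ would not be deep. So we obtain a crosscut of length four, and Lemma \ref{enclose}(1) gives (a).

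Suppose that $p$ is a corner vertex. We obtain a crosscut of length five, which encloses an odd number of vertices of $P$. If $d(p,f)=1$, this number is one by Lemma \ref{enclose}(2), and (a) holds. If $d(p,f)=3$, the crosscut encloses at least three plain vertices, and so nothing else by Lemma \ref{enclose}(3). The hexagon $p,p_1,p_2,p_3,f,u$ then consists of two faces. By (1) its diagonal is $up_2$, so (b) holds.

(3) The crosscut encloses a positive even number of vertices of $P$. By Lemma \ref{enclose}(3) it encloses exactly two of them, and at most one deep vertex. Suppose that it encloses a deep vertex. That vertex is adjacent to three alternate vertices of the hexagon. So one of the three faces in the hexagon contains both edges of the crosscut at $u$, or both edges at $u'$. The six-crossing diagram cut off then has a crossing at position $2$ or $3$, contrary to Lemma \ref{short}(3a).

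(4) Two lens vertices at $p$ cannot use the same path in $P$, since $p,p_1,p_2,u$ bounds a face. Suppose that they use the two different directions from $p$. By Lemma \ref{enclose}(3) they give two reduced standard diagrams $T_1,T_2$ with six crossings each. These share exactly one crossing $z$, the one dual to the corner face. In $T_2$ it is at position $1$ or $4$.

Switch all six crossings of $T_1$. By Lemma \ref{short}(3c), the new diagram is equivalent to $B$ up to braiding, so it is not tame. In $T_2$ only $z$ has been switched. By Lemma \ref{short}(3b) we can now lower the number of crossings, contrary to minimality.
\end{proof}

We note three consequences of part (2). A deep vertex has at most two plain neighbors. If it has two, and is also adjacent to a corner vertex $g$, then it is a lens vertex at $g$. If it is adjacent to two vertices two steps apart on $P$, then it is determined by this pair, and the vertex between them has no deep neighbor.

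\subsection{Elimination of the minimal counterexample}

\begin{proof}[Proof of Proposition \ref{tangles}]
By \eqref{deep} we have $c\leq3$. We rule out each value.

\smallskip\noindent\emph{Case $c=0$.}
The eight crossings at the ends lie on a closed component that encircles the rest of the diagram. The tangle inside it has at most nine crossings, so it is standard. The closed component can be placed on a sphere parallel to the boundary sphere, as a simple closed curve avoiding the eight strands. After braiding, it becomes a round circle about $p\leq4$ consecutive strands. This circle and these strands form a tangle of type $(p,p)$ with $2p\leq8$ crossings, which is standard. So $B$ is tame by Corollary \ref{two}, a contradiction.

\smallskip\noindent\emph{Case $c=3$.}
Here $e=0$, so $P$ has five chords by \eqref{edges}. This contradicts Lemma \ref{local}(1).

\smallskip\noindent\emph{Case $c=2$.}
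Here $e\leq2$ and there are $4+2e$ edges inside $P$. Let $g,g'$ be the corner vertices.

Suppose that $g$ and $g'$ have the same color in the bipartition. Then there is no chord, and a deep vertex has at most four neighbors on $P$. So $e=2$. If the two deep vertices were adjacent, one of them would have no corner neighbor, giving at most $4+2+1=7$ edges. Hence both have four neighbors on $P$. Then both are lens vertices at $g$, contrary to Lemma \ref{local}(4).

Suppose that $g$ and $g'$ have different colors. Then a deep vertex has at most three neighbors on $P$. The count forces $e=2$, the chord $gg'$, and two adjacent deep vertices $u,u'$ that are lens vertices at $g,g'$ respectively. One side of the chord has no deep vertex and no further chord, so it is a single face. The other arc of $P$ is $g,p_1,\dots,p_8,g'$, where the $p_i$ belong to consecutive boundary vertices. Now $u$ is adjacent to $p_2$ and $u'$ is adjacent to $p_7$. Since $d(p_2,p_7)=3$, this contradicts Lemma \ref{local}(3).

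\smallskip\noindent\emph{Case $c=1$.}
Here $e\leq4$. Write $P=p_0p_1\cdots p_9$, with $p_0$ the corner vertex. Lemma \ref{local}(3) gives the following rule.
\begin{equation}\label{anti}
\text{Adjacent deep vertices are never joined to $p_i$ and $p_{i+5}$ with $1\leq i\leq4$.}
\end{equation}
Let $\lambda\leq1$ be the number of lens vertices. A lens vertex has three neighbors on $P$. Any other deep vertex has at most two, and we call it \emph{full} if it has two. Let $s$ be the sum, over these other deep vertices, of two minus the number of neighbors on $P$. Let $H$ be the graph spanned by the deep vertices, and let $h$ be its number of edges. By \eqref{edges},
\[
h=3-\lambda+s.
\]
Since $H$ is bipartite and has at most four vertices, $h\geq3$ means that $H$ is a tree on four vertices or a $4$-cycle.

Suppose that $\lambda=0$. Let two adjacent full vertices be joined to $p_i,p_{i+2}$ and to $p_j,p_{j+2}$. Then $j-i\equiv3,5$ or $7\pmod{10}$, so the two pairs contain opposite vertices of $P$. By \eqref{anti}, the pairs are $\{p_0,p_2\}$ and $\{p_3,p_5\}$, or else $\{p_8,p_0\}$ and $\{p_5,p_7\}$. A full vertex is determined by its pair, so the edges between full vertices are disjoint. But $H$ is either a tree on four full vertices or a $4$-cycle with three full vertices. This is a contradiction.

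Suppose that $\lambda=1$. By symmetry, let the lens vertex $u_0$ be adjacent to $p_0,p_2,p_4$. It has a deep neighbor. Otherwise there would be a face $p_0u_0p_4a$, which gives a chord if $a$ lies on $P$, and a second lens vertex if $a$ is deep.

The vertices $p_1,p_3$ have no deep neighbors. So by \eqref{anti}, the only vertex of $P$ that can be adjacent to a deep neighbor of $u_0$ is $p_5$. Hence $s\geq1$ and $h\geq3$. If $H$ were a $4$-cycle, both deep neighbors of $u_0$ would be adjacent to $p_5$, since they have degree at least three. They would then have three common neighbors. So $H$ is a tree on four vertices and $s=1$. Thus $u_0$ has a unique deep neighbor $u_1$, this vertex is adjacent to $p_5$, and the other two deep vertices are full.

The vertex $p_0$ has a second deep neighbor $u_2$. Otherwise there would be a face $p_9p_0u_0a$, and the path $p_9,a,u_0,p_4$ would extend to a crosscut enclosing $p_0,p_1,p_2,p_3$, contrary to Lemma \ref{enclose}(3). The vertex $u_2$ has the color of $u_0$, so it is not $u_1$. It is therefore full and adjacent to $p_8$. The path from $u_1$ to $u_2$ in $H$ has odd length and avoids the leaf $u_0$, so it is a single edge.

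The edges found so far divide the inside of $P$ into five quadrilaterals and the hexagon $p_5p_6p_7p_8u_2u_1$. The fourth deep vertex must lie inside this hexagon, contrary to Lemma \ref{local}(3).
\end{proof}

\subsection{Links up to 23 crossings}

\begin{proposition}\label{links}
Every link with at most 23 crossings is equivalent to a trivial link or to $\Theta$ with $k\geq0$ trivial components.
\end{proposition}

\begin{proof}
Let $D$ be a spherical diagram of a counterexample with the least number $n\leq23$ of crossings, and with no crossingless circles. By Proposition \ref{tangles}, $n\geq18$. A simple closed curve meeting $D$ in at most eight points has a side with at most 11 crossings, and that side is standard. This has two consequences.
\begin{enumerate}
\item[(a)] If the curve meets $D$ in $0,2,4,6$ points, then one side has at most $0,0,1,4$ crossings. This follows from Lemma \ref{short}(1) and minimality.
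\item[(b)] The curve cannot have six or more crossings on both sides. Otherwise one side is standard and the other has at most 17 crossings, so it is tame.
\end{enumerate}
By (a), $D$ is connected and two faces share at most one edge. Also $D$ has no loops or multiple edges. To see this, apply (a) to the boundary curves of a neighborhood of the subgraph spanned by two adjacent crossings.

We claim that no three faces have a connected union containing at most six crossings. Otherwise we can enlarge their crossings to a connected set of exactly six crossings. This set spans at least eight edges, so at most eight edges leave it. Consider the boundary curves of a thin neighborhood of the spanned subgraph. If each meets $D$ in at most six points, then (a) gives $n\leq10$. So one of them meets $D$ in eight points and has exactly six crossings on one side. This contradicts (b) and proves the claim.

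Call a face \emph{large} if it has at least five sides. By the claim, at most one side of a quadrilateral borders a triangle. Call two triangles with a common edge a \emph{diamond}. By the claim, a diamond shares no crossing with a third triangle, and its four outer edges border large faces. For each such outer edge, the next side of the large face in clockwise order does not border a triangle. So each diamond accounts for four sides of large faces that do not border triangles, and all these sides are distinct. Each diamond also accounts for exactly two sides of triangles that border triangles.

Let there be $t$ triangles, $q$ quadrilaterals and $r$ large faces, and let the large faces have $4r+X$ sides in total. Counting the sides of triangles gives
\[
3t\leq q+4r+X.
\]
Euler's formula gives $t=8+X$ and $t+q+r=n+2$. Substituting, we get $24+3X\leq n-6+3r$. Since $r\leq X$, it follows that $n\geq30$, a contradiction.
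\end{proof}

\section{The Jones polynomial of a link and the 3-move operation}

It remains to identify $\Theta$ and to separate $L_{2BR}$ from the Chen link. The behavior of the Jones polynomial at $e^{\pi i/3}$ under $3$-moves is classical \cite{P1}. We show that its derivative at this point gives a further invariant.

\subsection{An invariant from the derivative}
Let $\langle D\rangle$ be the Kauffman bracket in the variable $A$, normalized so that a circle has the value $\delta=-A^2-A^{-2}$. Put
\[
\zeta=e^{\pi i/12},\qquad \eta=i/\sqrt3,\qquad \partial=A\,\frac{d}{dA}.
\]
The ring $\mathbb Z[\zeta]$ contains $i$ and $\sqrt3$, while $\eta$ is not an algebraic integer. So $\eta$ has order three in $\mathbb Q(\zeta)/\mathbb Z[\zeta]$.

Write $\tri(L)=3^{\nu(L)}$ for the number of Fox $3$-colorings of $L$. Then $\nu(L)-1$ is the dimension of the first homology of the double branched cover with coefficients in $\F$. Lickorish and Millett \cite{LM} proved that $V_L(e^{\pi i/3})$ is $(\sqrt3)^{\nu(L)-1}$ times a power of $i$. Hence $\langle D\rangle(\zeta)$ is $(\sqrt3)^{\nu(L)}$ times a power of $\zeta$.

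\begin{definition}\label{mudef}
For a link $L$ with diagram $D$, let
\[
\mu(L)=\partial\log\frac{\langle D\rangle}{\delta^{\nu(L)}}\bigg|_{A=\zeta}\ \in\ \mathbb Q(\zeta)/\mathbb Z[\zeta].
\]
\end{definition}

\begin{lemma}\label{muinv}
The class $\mu(L)$ is determined by the Jones polynomial. It vanishes on trivial links, and it is unchanged by $3$-moves and by adding trivial components.
\end{lemma}

\begin{proof}
Multiplying the bracket by $\pm A^m$ adds the integer $m$ to its logarithmic derivative. So $\mu$ depends only on the Jones polynomial. Adding a trivial component multiplies the bracket by $\delta$ and raises $\nu$ by one.

Let $D_3$ be obtained from $D_0$ by inserting $\sigma^3$, and let $D_\infty$ be the other crossingless filling of the same disk. Expanding three crossings gives
\[
\langle D_3\rangle=A^3\langle D_0\rangle+A^{-3}(A^4-1+A^{-4})\langle D_\infty\rangle.
\]
The factor $A^4-1+A^{-4}$ vanishes at $\zeta$, and $\partial$ of it equals $4i\sqrt3$ there. Therefore, at $A=\zeta$,
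\[
\partial\log\langle D_3\rangle-\partial\log\langle D_0\rangle=3+4\sqrt3\,\frac{\langle D_\infty\rangle}{\langle D_0\rangle}.
\]
The colorings of $D_0$ that agree on the two arcs in the disk are also colorings of $D_\infty$. So $\nu(D_\infty)\geq\nu(D_0)-1$, and the right-hand side lies in $\mathbb Z[\zeta]$. Finally $\nu(D_3)=\nu(D_0)$.
\end{proof}

\subsection{The Chen link and the 2-parallel of the Borromean rings}
Write $\{m\}=A^{2m}-A^{-2m}$ and $[m]=\{m\}/\{1\}$. At $\zeta$ we have $\{1\}=i$, $[2]=\sqrt3$ and $[6]=0$.

\begin{proposition}\label{values}
We have $\nu(C)=5$ and $\mu(C)=-\eta$, while $\nu(L_{2BR})=6$ and $\mu(L_{2BR})=\eta$.
\end{proposition}

\begin{proof}
For $C$ we may use the closure $\hat\gamma$ of the squared full twist on five strands. Five parallel strands decompose into the Jones--Wenzl colors $k=1,3,5$, with multiplicities $5,4,1$. The color $k$ has loop value $-[k+1]$, and the full twist braid acts on it by $A^{k(k+2)-15}$; see \cite{KL}. Since $[2]^5=5[2]+4[4]+[6]$,
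\begin{align*}
-\langle\hat\gamma\rangle&=5[2]A^{-24}+4[4]+[6]A^{40}\\
&=[2]^5+5[2](A^{-24}-1)+[6](A^{40}-1).
\end{align*}
The last two terms vanish at $\zeta$, so $\nu(C)=5$. At $\zeta$ we have $\partial[6]=24i$ and $A^{40}-1=-(3+i\sqrt3)/2$. Thus
\[
\mu(C)=\frac{-120\sqrt3-36i+12\sqrt3}{9\sqrt3}=-12-4\eta\equiv-\eta.
\]

For $L_{2BR}$ we use Habiro's formula \cite[Section 14]{Hab}. It states that the zero-framed Borromean rings with colors $a,b,c$ have the invariant
\[
J(a,b,c)=\sum_{p=0}^{\min(a,b,c)}(-1)^p
\begin{bmatrix}a+1+p\\2p+1\end{bmatrix}
\begin{bmatrix}b+1+p\\2p+1\end{bmatrix}
\begin{bmatrix}c+1+p\\2p+1\end{bmatrix}
(\{p\}!)^2\,\frac{\{2p+1\}!}{\{1\}}.
\]
Here $\{m\}!=\{1\}\cdots\{m\}$, and the square brackets are quantum binomial coefficients. Two parallel strands decompose into the colors $0$ and $2$, and every proper sublink of the Borromean rings is trivial. So the terms with $p=0$ add up to $(1+[3])^3=[2]^6$, and
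\[
\langle L_{2BR}\rangle=[2]^6-\{1\}^4[2][3][4]^3+\{1\}^8[2]^3[3][4][5].
\]
Put $y=[2]^2=\delta^2$. Then $\{1\}^2=y-4$, $[3]=y-1$, $[4]=[2](y-2)$ and $[5]=y^2-3y+1$. Therefore
\[
\langle L_{2BR}\rangle=y^3+y^2(y-1)(y-2)(y-3)(y-4)^2(y^3-8y^2+16y-4).
\]
At $\zeta$ we have $y=3$, so $\nu(L_{2BR})=6$. The derivative of $\langle L_{2BR}\rangle/y^3$ with respect to $y$ is $-2/3$ at $y=3$, and $\partial y=4i\sqrt3=12\eta$. Hence $\mu(L_{2BR})=-8\eta\equiv\eta$.
\end{proof}

\subsection{Proof of the Main Theorem}
The Chen link has 20 crossings and $\mu(C)\neq0$. By Proposition \ref{links}, it is equivalent to $\Theta$ with $k\geq0$ trivial components.

The two tangles in $\Theta=R\cup A_0$ admit the same $3^4$ boundary colorings. Moreover $R$ has a nonzero coloring that vanishes on its ends. Indeed, each of its exceptional halves can be colored with $0$ on its free side and $1$ on its glued side. So $\tri(\Theta)\geq3^5=\tri(C)$. It follows that $k=0$ and $\Theta\sim C$. Proposition \ref{links} now gives Theorem \ref{main}(1).

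The invariant $\mu$ equals $0$ on trivial links, $-\eta$ on the Chen link with trivial components, and $\eta$ on $L_{2BR}$. These three classes are distinct, which proves (2). Within each of the two families in (1), the number of $3$-colorings determines the number of trivial components. This proves (3). \qed

\section{Future directions}

Theorem \ref{main} shows that a new class appears at 24 crossings. We have not determined whether it is the only one.

\begin{problem}
Is every link with 24 crossings $3$-move equivalent to a trivial link, to the Chen link, or to $L_{2BR}$, allowing additional trivial components?
\end{problem}

The bound 11 in Proposition \ref{tangles} is sharp, since $R$ has 12 crossings. By Lemma \ref{ring}, however, a rational closure of $R$ is a counterexample only when it has $3^5$ colorings. This suggests a question with no restriction on the crossing number.

\begin{problem}
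Does the Montesinos--Nakanishi conjecture hold for all links with at most $3^4$ Fox $3$-colorings? In particular, does it hold for links whose determinant is prime to $3$?
\end{problem}

Finally, \cite{BBG} proposes an analogue of the 20-crossing classification for cubic skein modules. One may ask whether that statement also extends to 23 crossings. Our argument would first need a linear replacement for Lemma \ref{lagr}.

\end{document}
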